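# On Infravacua and the Localisation of Electric Charges in Interacting Theories

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

### 1.1 The Physical Context

By Gauss' law, an electric charge can be measured from arbitrarily far away. Its flux lines may be gathered into a narrow cone, but the direction of that cone is then a classical observable. Electric charges therefore violate the selection criteria of Doplicher, Haag and Roberts [DHR] and of Buchholz and Fredenhagen [BF82], from which statistics, charge conjugation and the gauge group are derived.

Buchholz [Bu82] proposed to compare such charges with a background of soft radiation instead of the vacuum. The fluctuations of a suitable *infravacuum* should hide the angular distribution of the flux and leave its total intact. Kunhardt made this the basic hypothesis of his thesis [Ku01]. He confirmed it for the free massless scalar field [Ku98], using quasifree clouds of the Kraus–Polley–Reents (KPR) type [KPR]. That these clouds are infravacua in the sense of his definition remained a conjecture, and duality for the background remained an assumption.

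Later work took other directions. Cadamuro and Dybalski [CD] use KPR clouds in non-relativistic QED without a localisation criterion. Herdegen and Rejzner [HR] found an obstruction to localisation in a model of asymptotic fields. Buchholz and Roberts [BR] bypass the problem by restricting observations to a light cone. To our knowledge, the hypothesis has not been proved for any class of interacting theories. The difficulty is that KPR clouds come from Bogoliubov transformations, which require linear fields.

We prove the hypothesis without assuming linearity. We require that the theory can be coupled causally to external currents and that weak currents radiate little energy. We then construct one irreducible infravacuum which inherits duality from the vacuum. In front of it, all charges of Coulomb type with values in a given countable group are localised in every upright spacelike cone, with unchanged energy-momentum spectrum (Theorem 2.4).

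The background is a coherent superposition of closed flux loops, with amplitudes that become almost invariant under the addition of a loop at large distances. In an interacting theory the operators creating overlapping loops need not commute. We overcome this by recording the flux in local matrix algebras, which costs arbitrarily little energy when there is no mass gap.

The construction is modelled on the toric code and string-net states [Ki, LW], for which cone duality goes back to Naaijkens [Na]. The almost invariant amplitudes recall embezzling states [vDH]. Positive energy representations were obtained from ever more distant operations in [BD].

### 1.2 The Mathematical Framework

Let $\mathcal O\mapsto\mathfrak A(\mathcal O)$ be a net of von Neumann algebras on a separable Hilbert space $\mathcal H_0$, indexed by the double cones in $\mathbb R^{1+3}$. As in [Ku01, §1.2], we assume isotony, locality, weak additivity, and covariance under translations $\alpha_x=\mathrm{Ad}\,U_0(x)$ with positive energy and unique vacuum $\Omega$. The quasilocal algebra $\mathfrak A$ is irreducible in its defining representation $\pi_0$. We assume that there is no mass gap, i.e., $0$ is not isolated in $\mathrm{sp}\,U_0$. All representations are locally normal.

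For an irreducible positive energy representation $\pi$, let $U_\pi$ be the unique implementation of the translations whose spectrum has a Lorentz invariant lower boundary [BB]. For compact $D$, let $\tilde{\mathcal S}_\pi(D)$ be the set of locally normal weak* limits of $\pi$-normal states with energy-momentum in $D$.

**Definition:** Two such representations are *energetically equivalent*, $\pi\approx\pi'$, if $\mathrm{sp}\,U_\pi=\mathrm{sp}\,U_{\pi'}$ and
$$\tilde{\mathcal S}_\pi(D)\subset\tilde{\mathcal S}_{\pi'}(D_1),\qquad \tilde{\mathcal S}_{\pi'}(D)\subset\tilde{\mathcal S}_\pi(D_1)$$
whenever $D_1$ is a compact neighbourhood of $D$.

This is an equivalence relation. If $\pi\approx\pi_0$, then $\pi$ is an infravacuum representation in the sense of [Ku01, §2.2].

The *shadow* of a double cone is the set of points at time zero causally connected to it. It is a ball or a union of two overlapping balls. For bounded open $G\subset\mathbb R^3$, let $\mathfrak A(G)$ be the von Neumann algebra generated by the double cones with shadow in $G$. For unbounded $G$, take the norm closure of the union over its bounded open subsets. Disjoint regions have commuting algebras. We write $G^+$ for the $20$-neighbourhood of $G$, and $r=|\vec x|$.

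A *cone* $C\subset\mathbb R^3$ is open, convex and circular, with arbitrary apex. Put $C^c=\mathbb R^3\setminus\overline C$. Then $\mathfrak A(C)$ and $\mathfrak A(C^c)$ belong to an upright spacelike cone and its causal complement. Every upright spacelike cone contains one of this form. We write $C\Subset\hat C$ if $\overline C\subset\hat C$ and the closure of the set of directions of $C$ lies in the set of directions of $\hat C$.

We use two standard consequences of Borchers' theorem [Bo], cf. [Ku01, §3.1]. First, the algebra of some ball is properly infinite. Second:

**B** If $\pi$ is irreducible with positive energy and $C\Subset\hat C$, then every nonzero projection in $\pi(\mathfrak A(C^c))'$ is the range projection of an isometry in $\pi(\mathfrak A(\hat C^c))'$.

No additivity is needed in $\pi$, because a cone contains a translate of every double cone. Duality will be understood in the following weak form, cf. [Og, L+]:

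**D** $\pi(\mathfrak A(C^c))'\subset\pi(\mathfrak A(\hat C))''$ whenever $C\Subset\hat C$.

### 1.3 Structure of This Paper

Section 2 contains the assumptions on external currents and the main theorem. Section 3 gives a criterion for energetic equivalence. The background is constructed in Section 4, localisation is proved in Section 5, and duality in Section 6.

## 2 External Currents and Charges of Coulomb Type

### 2.1 Assumptions

Let $\mathcal J$ be the space of smooth real vector fields on $\mathbb R^3$ for which all the norms
$$\|j\|_k=\max_{|\alpha|\le k}\ \sup_{\vec x}\ (1+r)^{2-1/k+|\alpha|}\,|\partial^\alpha j(\vec x)|,\qquad k\in\mathbb N,$$
are finite. It contains the smoothed Coulomb fields. A field is *conserved* where its divergence vanishes. Let $\mathcal J_0$ consist of the conserved fields with compact support. For a representation $\pi$ on $\mathcal H_0$, put
$$d_\pi(A)=\sup_{|x^0|+|\vec x|\le1}\|\pi(\alpha_x(A)-A)\Omega\| .$$

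We assume that there are unitaries $W(j,h)\in\mathfrak A$, for $j\in\mathcal J$ and $h\in\mathcal J_0$, with the following properties. We write $S(h)=W(0,h)$.

**w1** $W(j,h+h')=W(j+h,h')\,W(j,h)$.

**w2** $W(j,h)$ depends on $j$ only within distance $1$ of $\mathrm{supp}\,h$. If $h$ is supported in a ball, then $W(j,h)$ lies in the algebra of the concentric ball whose radius is larger by $2$.

**w3** $d_{\pi_0}(S(h))\to0$ as $h\to0$ in the topology given by the norms $\|\cdot\|_k$.

**Remarks:** 1. In electrodynamics, $S(h)$ is the scattering operator of a short pulse of external current with profile $h$, which leaves a loop of electric flux behind. The operator $W(j,h)$ is Bogoliubov's relative S-operator, formally $S(j+h)S(j)^{-1}$. Conditions w1 and w2 express causal factorisation, cf. [DF, BF20]. No commutation relations between overlapping currents are assumed.

2. Condition w3 holds if the mean energy of $S(h)\Omega$ tends to zero with $h$.

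**Example:** For the free massless scalar field $\varphi$, let $W(j,h)$ be the Weyl operator shifting the time zero field by $\vec x\cdot h(\vec x)$. Then w1 and w2 hold. So does w3, since the mean energy is $\frac12\|\nabla(\vec x\cdot h)\|_{L^2}^2\le\mathrm{const}\,\|h\|_3^2$.

### 2.2 Basic Properties

Away from the origin we regard vector fields as 2-forms on the cylinder $\mathbb R\times S^2$, with $t=\log r$. Conserved fields are closed forms. For $t\ge0$, the norm $\|j\|_k$ is equivalent to the supremum of $e^{-t/k}$ times the derivatives of $j$ up to order $k$.

Let $h=h_1+dt\wedge h_2$ be closed on a shell, with zero total flux. Solve $d_{S^2}b=h_1$ and $d_{S^2}f=h_2-\partial_tb$ by Hodge theory, and put $\mathrm{pot}\,h=b-f\,dt$. Then $d(\mathrm{pot}\,h)=h$. The derivatives of $\mathrm{pot}\,h$ at radius $t$ are bounded by finitely many derivatives of $h$ at the same radius, uniformly in $t$.

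**Lemma 2.1** *Let $j\in\mathcal J$, $h\in\mathcal J_0$, and let $G$ be open.*

*i. If $h=\mathrm{curl}\,a$ with $a$ compactly supported in $G$, then $W(j,h)\in\mathfrak A(G^+)$. This applies whenever $G$ is simply connected and contains $\mathrm{supp}\,h$.*

*ii. If $h$ vanishes on $G^+$, then $W(j,h)$ commutes with $\mathfrak A(G)$.*

*iii. For $A\in\mathfrak A(G)$, the operator $\beta_{j,h}(A)=W(j,h)^*A\,W(j,h)$ lies in $\mathfrak A(G^+)$ and depends only on the restrictions of $j$ and $h$ to $G^+$. If $h$ vanishes for $r<R$, it lies in the algebra of $G\cup(G^+\cap\{r>R-20\})$.*

*Proof:* Split $a$ into pieces supported in unit balls. By w1 and w2, $W(j,h)$ is a product of operators localised within distance $4$ of $\mathrm{supp}\,a$. For simply connected $G$, a suitable $a$ exists because $H^2_c(G)=0$. This proves i.

For ii and iii we may assume that $G$ is a shadow. The complement of its closed $5$-neighbourhood is simply connected. So the argument for i gives ii as soon as $h$ vanishes within distance $6$ of $G$.

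By w1, $\beta_{j,h}(A)$ therefore does not change if we replace $h=\mathrm{curl}\,a$ by $\mathrm{curl}(ga)$, where $g=1$ within distance $6$ of $G$ and $g=0$ beyond distance $7$. Now apply i and w2. For the last statement take $a=\mathrm{pot}\,h$. ∎

By iii, $\beta_{j,h}$ is defined for every conserved $h\in\mathcal J$, by cutting off a vector potential. Condition w1 gives
$$\beta_{j,h}\circ\beta_{j+h,h'}=\beta_{j,h+h'} .\tag{2.1}$$
Hence the $\beta_{j,h}$ are automorphisms. They are inner if $h\in\mathcal J_0$.

**Definition:** A representation $\pi$ on $\mathcal H_0$ has *exterior field* $j\in\mathcal J$ if there is a ball $B$, the *core*, outside of which $j$ is conserved, and if
$$\pi=\beta_{0,j'}\quad\text{on }\mathfrak A(G)$$
whenever $G$ is bounded, $G^+\cap B=\emptyset$, and $j'\in\mathcal J_0$ agrees with $j$ on $G^+$. The flux $q$ of $j$ through large spheres is the *charge* of $\pi$.

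For $j=0$ this is DHR localisation in one double cone. In general it says that, outside the core, $\pi$ looks like the vacuum with a classical field $j$ added. This is the structure expected of the states created by Dirac's dressed electron fields [Di]. In the example above, each sector considered in [Ku01, Ch. 5] has exterior field $q\vec x/4\pi r^3$.

**Lemma 2.2** *If $\pi$ has exterior field $j$ with core $B$, and $h\in\mathcal J$ is conserved, then $\pi\circ\beta_{j,h}$ has exterior field $j+h$ with core $B^{++}$.*

*Proof:* Let $G$ be a shadow with $G^+\cap B^{++}=\emptyset$. Since $G^{++}$ is star-shaped, some $j'\in\mathcal J_0$ agrees with $j$ on it. On $\mathfrak A(G)$ we then have $\pi\circ\beta_{j,h}=\beta_{0,j'}\circ\beta_{j',h}=\beta_{0,j'+h}$. Lemma 2.1 iii and local normality give the claim. ∎

For unitaries $V,Z$, the identity $\alpha_x(VZ)-VZ=\alpha_x(V)(\alpha_x(Z)-Z)+(\alpha_x(V)-V)Z$ implies
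$$\big|\,d_\pi(VZ)-d_{\pi\circ\mathrm{Ad}Z^*}(V)\,\big|\le d_\pi(Z).\tag{2.2}$$
The next lemma extends w3 to charged representations.

**Lemma 2.3** *For every $\varepsilon>0$ there are $k$, $\delta>0$ and $t_*$ with the following property. Let $h\in\mathcal J_0$ be supported in $t'\le t\le t''$, where $t'\ge t_*$. Let $\pi$ have exterior field $j$ with core in $\{t<t'-3\}$. If the $k$-norms of $h$ and $j$, restricted to $t'-2\le t\le t''+2$, are less than $\delta$, then $d_\pi(W(j,h))\le\varepsilon$.*

*Proof:* Write $1=g_++g_-$ on $S^2$, where $g_+$ vanishes near the south pole and $g_-$ near the north pole. Then $h=h_++h_-$ with $h_\pm=d(g_\pm\,\mathrm{pot}\,h)$. By w1, (2.2) and Lemma 2.2, it suffices to treat $h_+$, the case of $h_-$ being symmetric.

Let $\mu$ be a 2-form of integral $1$ concentrated near the south pole, away from $\mathrm{supp}\,g_+$. Put
$$j'=d\big(g(t)\,\mathrm{pot}(j-q\mu)\big),$$
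where $g=1$ on $[t'-1,t''+1]$ and $g=0$ outside $[t'-2,t''+2]$. Then $j'\in\mathcal J_0$ agrees with $j$ on a wide neighbourhood of $\mathrm{supp}(g_+\mathrm{pot}\,h)$. Any prescribed norm of $j'$ and of $h_+$ is small if $k$ is large and $\delta$ is small.

Consequently $W(j,h_+)=S(j'+h_+)S(j')^*$. Moreover $\pi=\mathrm{Ad}\,S(j')^*$ on this operator and on its small translates. By (2.2),
$$d_\pi(W(j,h_+))\le d_{\pi_0}(S(j'+h_+))+d_{\pi_0}(S(j')),$$
and the right-hand side is small by w3. ∎

### 2.3 The Main Result

**Theorem 2.4** *Assume w1–w3, and let $\Gamma\neq\{0\}$ be a countable subgroup of $\mathbb R$. There is an irreducible representation $\pi_I$ with the following properties.*

*i. $\pi_I\approx\pi_0$. In particular, $\pi_I$ is an infravacuum representation.*

*ii. If $\pi_0$ satisfies **D**, then so does $\pi_I$.*

*iii. Let $\pi$ be an irreducible positive energy representation with exterior field $j$ and charge $q\in\Gamma$. There is an automorphism $\Theta$ of $\mathfrak A$, depending only on $j$, such that $\hat\pi=\pi\circ\Theta$ satisfies $\hat\pi\approx\pi$ and*
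$$\hat\pi|_{\mathfrak A(C^c)}\cong\pi_I|_{\mathfrak A(C^c)}\qquad\text{for every cone }C.$$

*iv. For every conserved $h\in\mathcal J$, the representations $\pi$ and $\pi\circ\beta_{j,h}$ lead to the same sector $[\hat\pi]$. Different charges lead to different sectors.*

**Remarks:** 1. For electrodynamics one would take $\Gamma=e\mathbb Z$. By iii the cloud does not change the mass of the sector. By iv it removes the dependence on the shape of the Coulomb field.

2. A monotone family of von Neumann algebras on a separable space has at most countably many discontinuities [L+, Lemma 2.4]. So **D** gives exact duality for all but countably many opening angles about each axis. Together with **B**, these are the conditions on the background under which superselection theory is developed in [Ku01, Ch. 3].

## 3 Spectral Properties of Soft Deformations

**Lemma 3.1** *Let $\pi$ be an irreducible positive energy representation on $\mathcal H_0$. Let $Z_{M,N}$, $M_0\le M\le N$, be local unitaries with $Z_{M,M}=1$, and put $V_{M,N}=Z_{M,N}Z_{M,N-1}^*$. Assume:*

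*(a) $V_{M,N}$ and $Z_{M,N-1}^*Z_{M,N}$ lie in $\mathfrak A(\{r>\rho_N\})$, where $\rho_N\to\infty$. Moreover, $V_{M,N}$ is independent of $M$ for $M\le N-3$.*

*(b) $d_{\pi\circ\mathrm{Ad}Z_{M,N-1}^*}(V_{M,N})\le2^{-N}$.*

*Then (a) implies that the limits $\Theta_M=\lim_N\mathrm{Ad}\,Z_{M,N}^*$ are automorphisms which differ from each other by inner ones. With (b), one has $\pi\circ\Theta_M\approx\pi$.*

*Proof:* By (a), both $\mathrm{Ad}\,Z_{M,N}^*$ and $\mathrm{Ad}\,Z_{M,N}$ are eventually constant on each local algebra. Their limits are therefore mutually inverse. Also by (a), $Z_{M',N}^*Z_{M,N}$ is eventually independent of $N$, so $\Theta_M$ and $\Theta_{M'}$ differ by an inner automorphism.

Put $U_{M,N}=\pi(Z_{M,N})^*U_\pi\,\pi(Z_{M,N})$. Let $A$ be local and $\Phi=\pi(\Theta_M(A))\Omega$. For large $N$ we have $\pi(Z_{M,N-1})\Phi=\pi(AZ_{M,N-1})\Omega$, and $A$ commutes with $V_{M,N}$ and its small translates. So for $|x^0|+|\vec x|\le1$, condition (b) gives
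$$\|(U_{M,N}(x)-U_{M,N-1}(x))\Phi\|=\|\pi\big((V_{M,N}-\alpha_{-x}(V_{M,N}))AZ_{M,N-1}\big)\Omega\|\le2^{-N}\|A\| .$$
Such vectors $\Phi$ are dense. Hence $U_{M,N}$ converges strongly, locally uniformly in $x$, to a continuous unitary group $U_M$. This group implements the translations in $\pi\circ\Theta_M$.

The pairs $(\pi\circ\Theta_M,U_M)$ for different $M$ are unitarily equivalent, via the eventual value of $\pi(Z_{M',N}^*Z_{M,N})$. For fixed $A$ and large $M$, we have $\Theta_M(A)=A$ and the above estimate holds for all $N>M$. Therefore $U_M\to U_\pi$ strongly as $M\to\infty$.

Thus each of the pairs $(\pi,U_\pi)$ and $(\pi\circ\Theta_M,U_M)$ is a strong limit of unitarily equivalent copies of the other. Along such a limit, $f(U)$ converges strongly for every test function $f$ on momentum space. It follows that the two spectra coincide, so $U_M=U_{\pi\circ\Theta_M}$.

Finally, let a vector have energy-momentum in $D$ for one of the pairs. Choose $f$ equal to $1$ on $D$ and supported in $D_1$. Applying the approximating operators $f(U)$ to the vector exhibits its state as a weak* limit of states of the other pair with energy-momentum in $D_1$. Convex combinations and weak* limits give the required inclusions. ∎

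Fix a smooth function $\vartheta$ with $\vartheta(t)=0$ for $t\le0$ and $\vartheta(t)=1$ for $t\ge1$.

**Proposition 3.2** *Let $\pi$ be irreducible with positive energy and exterior field $j$. Then $\pi\circ\beta_{j,h}\approx\pi$ for every conserved $h\in\mathcal J$.*

*Proof:* For a rapidly increasing sequence $s_N$, put
$$h_{M,N}=d\big((\vartheta(t-s_{M+1})-\vartheta(t-s_{N+1}))\,\mathrm{pot}\,h\big),\qquad Z_{M,N}=W(j,h_{M,N}).$$
Then $V_{M,N}=W(j+h_{M,N-1},h_{N-1,N})$, and (a) follows from w2 and Lemma 2.1.

Since all norms of $j$ and $h$ are finite, each norm restricted to $t\ge s$ tends to $0$ as $s\to\infty$. By Lemmas 2.2 and 2.3, condition (b) therefore holds if $s_N$ grows fast enough. The limit $\Theta_M=\beta_{j,h_{M,\infty}}$ differs from $\beta_{j,h}$ by an inner automorphism, by (2.1). ∎

## 4 The Background

### 4.1 Soft Registers

**Lemma 4.1** *For finite $F\subset\Gamma$ and $\varepsilon>0$, the algebra of some ball contains matrix units $(T_{ab})_{a,b\in\Gamma}$ with $\sum_aT_{aa}=1$ such that*
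$$\|T_{00}\Omega-\Omega\|\le\varepsilon,\qquad d_{\pi_0}(T_{a0})\le\varepsilon\quad(a\in F).$$

*Proof:* We may assume $0\in F$. As there is no mass gap, there are orthonormal vectors $\Phi_a$, $a\in F$, of arbitrarily small energy-momentum, with $\Phi_0=\Omega$. A properly infinite local algebra contains matrix units $T'_{ab}$ with $\sum_aT'_{aa}=1$. Take a unit vector $\Phi$ in the range of $T'_{00}$ and a unitary $w$ with $wT'_{a0}\Phi=\Phi_a$ for $a\in F$. Then $wT'_{a0}w^*\Omega=\Phi_a$. By irreducibility and Kaplansky's theorem, $w$ is a strong* limit of local unitaries $w'$. A good approximant gives $T_{ab}=w'T'_{ab}w'^*$. ∎

We call such a copy of $\mathcal B(\ell^2(\Gamma))$ a *register*, with *tolerance* $\varepsilon$ on $F$. It may be translated anywhere.

### 4.2 Flux Lines on a Graph

Choose finite sets $\mathsf V_1\subset\mathsf V_2\subset\dots\subset S^2$ with $\mathsf V_n$ being $2^{-n}$-dense, and a point $o\in\mathsf V_1$. Join points of $\mathsf V_n$ at distance at most $3\cdot2^{-n}$ by an oriented edge. Every curve on the sphere is then approximated by edge paths. Let $\mathsf E_n$ be the edge set and $\partial:\Gamma^{\mathsf E_n}\to\Gamma^{\mathsf V_n}$ the boundary map.

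A *configuration* $\kappa=(\xi_n,\eta_n)_{n\ge1}$ consists of radial fluxes $\xi_n\in\Gamma^{\mathsf V_n}$ and tangential fluxes $\eta_n\in\Gamma^{\mathsf E_n}$. We call $n$ the *level*. The *defect* at level $n$ is $\xi_n-\xi_{n-1}-\partial\eta_n$, where $\xi_0=0$. A *loop* is a finitely supported configuration without defects.

Choose 2-forms $\mu_{n,v}$ on $S^2$ of integral $1$, supported in small disjoint discs about the points $v\in\mathsf V_n$. Choose 1-forms with
$$d\lambda_{n,e}=\sum_v(\partial e)_v\,\mu_{n,v},\qquad d\gamma_{n,v}=\mu_{n,v}-\mu_{n-1,v}\quad(v\in\mathsf V_{n-1}),$$
supported within $10\cdot2^{-n}$ of $e$ and $v$, respectively. Given radii $R_n=\exp t_n$ with $t_{n+1}\ge t_n+10$, put $\vartheta_n=\vartheta(t-t_n)$ and
$$J(\kappa)=\sum_n\Big[(\vartheta_n-\vartheta_{n+1})\sum_v\xi_{n,v}\mu_{n,v}+d\vartheta_n\wedge\Big(\sum_e\eta_{n,e}\lambda_{n,e}+\sum_v\xi_{n-1,v}\gamma_{n,v}\Big)\Big].$$
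Then $dJ(\kappa)=\sum_{n,v}(\xi_n-\xi_{n-1}-\partial\eta_n)_v\,d\vartheta_n\wedge\mu_{n,v}$. Hence loops give elements of $\mathcal J_0$.

Let $\sigma$ be the radial line $\xi_n=\delta_o$, $\eta_n=0$. The field $J(\sigma)$ has flux $1$. It belongs to $\mathcal J$ if the $t_n$ grow fast enough.

A *closing* $\tau$ with root $o'$ consists of chains $p_{n,v}\in\{0,\pm1,\pm2\}^{\mathsf E_n}$ with $\partial p_{n,v}=\delta_v-\delta_{o'}$ and $p_{n,o'}=0$. Put $\tau_n\xi=\sum_v\xi_vp_{n,v}$, so that
$$\partial\tau_n\xi=\xi-\Big(\sum_v\xi_v\Big)\delta_{o'} .$$
For $\zeta\in\Gamma^{\mathsf E_n}$, let $z_n(\zeta)$ be the loop
$$\eta_n=\zeta,\qquad\xi_n=\partial\zeta,\qquad\eta_{n+1}=-\tau_{n+1}\partial\zeta .$$
We fix a closing $\tau$ with root $o$. Primes will refer to other closings.

Let $\Gamma_n$ be finite sets increasing to $\Gamma$. For finite $F_n\subset\Gamma$, let $\psi_n\in\ell^2(\Gamma^{\mathsf E_n})$ be the normalised indicator function of $F_n^{\mathsf E_n}$. Since $\Gamma$ is amenable, we can choose the $F_n$ inductively such that
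$$\|\psi_n(\cdot-c)-\psi_n\|\le2^{-n}\tag{4.1}$$
for the finitely many $c$ of the following two forms:

- $c=q\,p_{n,v}$, with $q\in\Gamma_n$ and $v\in\mathsf V_n$;
- $c=(\tau_n-\tau_n')\partial\zeta$, with $\zeta\in F_{n-1}^{\mathsf E_{n-1}}$ and $\tau'$ any closing.

None of these choices depends on the radii.

Next, assign a register to every component $\xi_{n,v}$ and $\eta_{n,e}$, with summable tolerances to be fixed below. Centre the registers of level $n$ at $t=t_n+2$, in distinct directions which lie within $2^{-n}$ of the vertex or edge and outside the supports of the $\mu_{n,v}$. For large $t_n$, their balls have angular diameter less than $2^{-n}$. They also have distance greater than $100$ from each other and from the supports of all $J(\kappa)$. In particular, they commute with all $W(j,J(\kappa))$.

The projections onto the value $0$ in all registers above level $n$ increase, as $n\to\infty$, to a projection in $\mathfrak A'$. It fixes $\Omega$ because the tolerances are summable, so it equals $1$. Hence $\mathcal H_0$ is the tensor product of a remainder with the $\ell^2$-space of finitely supported configurations. We write $\Sigma^\kappa$ for the unitary adding $\kappa$ to the register values.

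### 4.3 The Cloud

Fix $q\in\Gamma$ and put $j=qJ(\sigma)$. Define local unitaries as follows:

- $u_n$ is a product of one-register unitaries taking the registers $\eta_n$ from the value $0$ to the state $\psi_n$;
- $a_n^q$ adds $\partial\eta_n+q\delta_o$ to $\xi_n$;
- $b_n$ subtracts $\tau_{n+1}\xi_n$ from $\eta_{n+1}$.

For $\zeta=(\zeta_{M+1},\dots,\zeta_N)$, write $z(\zeta)=\sum_nz_n(\zeta_n)$ and $\psi(\zeta)=\prod_n\psi_n(\zeta_n)$. Let $P_\zeta$ be the projection onto $\eta_n=\zeta_n$ for $M<n\le N$. Put
$$\mathbf S_{M,N}=\sum_\zeta W\big(j,J(z(\zeta))\big)P_\zeta,\qquad Z^q_{M,N}=\Big(\prod b_n\Big)\Big(\prod a^q_n\Big)\,\mathbf S_{M,N}\,\prod u_n ,$$
with products over $M<n\le N$. Let $P$ project onto the value $0$ in all registers involved. Since $\tau_n\delta_o=0$,
$$Z^q_{M,N}P=\sum_\zeta\psi(\zeta)\,W\big(j,J(z(\zeta))\big)\,\Sigma^{z(\zeta)+q\sigma_{M,N}}P ,\tag{4.2}$$
where $\sigma_{M,N}$ is the part of $\sigma$ at the levels $M<n\le N$. Each term creates a system of flux loops together with its record.

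**Proposition 4.2** *Let the tolerances be small enough, and then each $t_n$ large enough. For every $q\in\Gamma$, the $Z^q_{M,N}$ satisfy condition (a) of Lemma 3.1. They satisfy (b), for $M_0$ large, in every irreducible positive energy representation $\pi$ with exterior field $qJ(\sigma)$.*

*Proof:* (a) By w1 and w2, $\mathbf S_{M,N}\mathbf S_{M,N-1}^*$ is the operator
$$W\big(j+J(z_{N-1}(\zeta_{N-1})),\,J(z_N(\zeta_N))\big)$$
controlled by the registers $\eta_{N-1}$ and $\eta_N$. The term $z_{N-1}$ is absent if $M=N-1$. By Lemma 2.1, this operator is localised in those registers and in $r>R_N-50$. The same holds for the product in the opposite order.

The $a_n^q$ commute with each other, as do the $b_n$, and these gates couple only equal or adjacent levels. So (a) holds with $\rho_N=R_{N-2}$. For the same reason, if $M<N-6$, then $Z^q_{M,N-1}Z^{q\,*}_{N-6,N-1}$ is localised in $r<R_{N-3}$.

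(b) By the last statement we may assume $N-M\le6$. By (2.2), it then suffices to achieve
$$d_\pi(Z^q_{M,N})\le2^{-N-2}\qquad\text{whenever }N-M\le6 .$$
Take $M_0$ so large that $q\in\Gamma_{M_0}$ and the core lies in $r<R_{M_0}$. Then $\pi$ is the identity on neighbourhoods of the registers involved. Let $m$ be their number, $\varepsilon$ their largest tolerance, and $f$ the number of nonzero terms in (4.2).

We have $d_\pi(Z^q_{M,N}(1-P))\le2m\varepsilon$. Also, $\Sigma^\kappa P$ is a product of matrix units $T_{a0}$, and $d_\pi$ is subadditive on products of contractions localised in mutually distant regions. So (4.2) gives
$$d_\pi(Z^q_{M,N})\le2m\varepsilon+\sqrt f\,\Big(m\varepsilon+\max_{\zeta\in\mathrm{supp}\,\psi}d_\pi\big(W(j,J(z(\zeta)))\big)\Big),$$
provided the tolerances refer to all register values occurring in (4.2).

The numbers $m$ and $f$, and these finitely many values, were fixed before the registers and the radii. Each level occurs for only finitely many pairs $(M,N)$. So we can first make all terms containing $\varepsilon$ small enough.

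On $t_{M+1}-2\le t\le t_{N+1}+3$, the forms $j$ and $J(z(\zeta))$ have derivatives on the cylinder bounded independently of the radii. Their $k$-norms there are thus $O(\exp(-t_{M+1}/k))$. By Lemma 2.3, the remaining term is small enough if $t_{M+1}$ is large. ∎

Let $\Theta^q_M$ be the resulting automorphisms, and define
$$\pi_I=\pi_0\circ\Theta^0_M .$$
Its equivalence class does not depend on $M$. Lemma 3.1 proves Part i of Theorem 2.4.

### 4.4 Changing the Amplitudes

Let $\pi$ and $M$ be as above. Let $\phi$ be a unit vector with value $0$ in all registers above level $M$. For a normalised amplitude $\chi$ in the variables $\zeta_{M+1},\dots,\zeta_N$, put
$$\Psi_N(\chi)=\sum_\zeta\chi(\zeta)\,\pi\big(W(j,J(z(\zeta)))\big)\,\Sigma^{z(\zeta)+q\sigma_{M,N}}\phi .$$

**Lemma 4.3** *i. If $\sum_N\|\chi_N-\chi_{N-1}\otimes\psi_N\|<\infty$, then the states given by $\Psi_N(\chi_N)$ in $\pi$ converge weakly to a vector state of $\pi\circ\Theta^q_M$.*

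*ii. Let $\pi=\pi_0$ and $q=0$. The limit state built from the amplitudes $\psi$ and any other closing $\tau'$ is a vector state of $\pi_I$.*

*Proof:* i. The vector $\pi(Z^q_{M,N})^*\Psi_N(\chi_N)$ arises from $\phi$ by putting the $\eta$-registers into the state $\chi_N$ and applying $\prod u_n^*$. These vectors form a Cauchy sequence, and their limit gives the required state.

ii. Put $c_{n+1}(\zeta)=(\tau_{n+1}-\tau'_{n+1})\partial\zeta$. This chain has no boundary, so $z_n'(\zeta)=z_n(\zeta)+z_{n+1}(c_{n+1}(\zeta))$. Substitute $\zeta_n=\zeta'_n+c_n(\zeta'_{n-1})$, with $c_{M+1}=0$. Since $\partial\zeta_n=\partial\zeta_n'$, this turns the superposition of the loops $z'(\zeta')$ into one of the loops $z(\zeta)$, with amplitude
$$\chi_N(\zeta)=\prod_n\psi_n\big(\zeta_n-c_n(\zeta_{n-1})\big).$$
An extra loop $z_{N+1}(c_{N+1}(\zeta_N))$ remains. It depends only on $\xi_N=\partial\zeta_N$, and so does $J(z(\zeta))$ near its support. By w2, it is added, together with its record, by a unitary controlled by $\xi_N$ and localised in $r>R_N$. This unitary does not affect the limit state. By (4.1), Part i applies. ∎

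## 5 Localisation in Front of the Background

Let $\pi$ be as in Theorem 2.4 iii. The field $qJ(\sigma)-j$ has zero flux outside a ball. Cutting off its potential gives a conserved $h\in\mathcal J$ with $j+h=qJ(\sigma)$ outside a ball. Define
$$\Theta=\beta_{j,h}\circ\Theta^q_M,\qquad\hat\pi=\pi\circ\Theta .$$
Other choices of $h$ and $M$ change $\Theta$ by inner automorphisms. Lemma 2.2 and Propositions 3.2 and 4.2 give $\hat\pi\approx\pi$. Equation (2.1) gives the first statement of Part iv.

The gate $a_n^q$ raises $\sum_v\xi_{n,v}$ by $q$. So in $\hat\pi$, the projection onto $\sum_v\xi_{n,v}=q$ tends strongly to $1$ as $n\to\infty$. This gives the second statement of Part iv.

From now on we replace $\pi$ by $\pi\circ\beta_{j,h}$, so that $j=qJ(\sigma)$.

**Proposition 5.1** *One has $\hat\pi|_{\mathfrak A(C^c)}\cong\pi_I|_{\mathfrak A(C^c)}$ for every cone $C$.*

*Proof:* Let $K\subset S^2$ be the set of directions of some cone. Choose $u\in K\cap\bigcup_n\mathsf V_n$, at distance $\delta$ from the boundary of $K$. Take $M\ge M_0$ with $u\in\mathsf V_{M+1}$ and $2^{-M}$ much smaller than $\delta$. Let $C$ be a cone with directions $K$ which contains the ball $r\le R_{M+2}$. We show that $\hat\pi$ and $\pi_I$ have vector states which agree on $\mathfrak A(C^c)$.

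*Moving the flux line.* Put $c_n=q\,p_{n,u}$ and $\chi_N=\bigotimes_n\psi_n(\cdot-c_n)$. By (4.1) and Lemma 4.3, the vectors $\Psi_N(\chi_N)$ define a vector state of $\hat\pi$.

The line $q\sigma+z(c)$ passes from $o$ to $u$ at level $M+1$, runs outwards along $u$, and returns to $o$ at level $N+1$. Let
$$j_u=j+J(z(c)),\qquad\pi_u=\pi\circ\beta_{j,J(z(c))} .$$
By Lemma 2.2, $\pi_u$ has exterior field $j_u$.

Let $A\in\mathfrak A(C^c)$ be local and $N$ large. The shift $\Sigma^{q\sigma_{M,N}+z(c)}$ commutes with $A$, since its registers lie in $C$ or have level $N+1$. Substitute $\zeta\to\zeta+c$ and use w1. Writing $z=z(\zeta)$ and $z'=z(\zeta')$, we find that the expectation value of $A$ in $\Psi_N(\chi_N)$ is
$$\sum_{\zeta,\zeta'}\psi(\zeta')\psi(\zeta)\,\Big\langle\Sigma^{z'}\phi,\ \pi_u\big(W(j_u,J(z'))^*A\,W(j_u,J(z))\big)\,\Sigma^z\phi\Big\rangle .\tag{5.1}$$
By (4.2), its expectation value in the vector $\phi$ of $\pi_I$ is
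$$\sum_{\zeta,\zeta'}\psi(\zeta')\psi(\zeta)\,\big\langle\Sigma^{z'}\phi,\ S(J(z'))^*A\,S(J(z))\,\Sigma^z\phi\big\rangle .\tag{5.2}$$

*Comparing the terms.* In both sums, a term vanishes unless $z$ and $z'$ agree in every register that commutes with $A$. In the remaining terms, $J(z-z')$ is supported in the simply connected region
$$G=\{R_{M+2}/2<r<R_N\}\times\{v\in S^2:\mathrm{dist}(v,u)>\delta/2\}.$$
Moreover $A\in\mathfrak A(G)$, and $j_u$ vanishes on $G^{+++}$. By w2 and Lemma 2.1 i,
$$A':=A\,W\big(j_u+J(z'),J(z-z')\big)=A\,W\big(J(z'),J(z-z')\big)\in\mathfrak A(G^+).$$
By w1 and Lemma 2.1 iii,
$$W(j_u,J(z'))^*A\,W(j_u,J(z))=\beta_{j_u,J(z')}(A')=\beta_{0,J(z')}(A')=S(J(z'))^*A\,S(J(z)).$$
This operator lies in $\mathfrak A(G^{++})$, where $\pi_u$ is the identity. Hence (5.1) and (5.2) agree term by term.

*Passing to representations.* The restrictions of $\hat\pi$ and $\pi_I$ to $\mathfrak A(C^c)$ thus have equivalent nonzero subrepresentations. By **B**, their restrictions to $\mathfrak A(\hat C^c)$ are equivalent whenever $\hat C\Supset C$. Since $K$ was arbitrary, every cone is a translate of such a $\hat C$. Both representations are translation covariant, so the claim follows. ∎

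This proves Parts iii and iv. We also check that the cloud does not spoil a physical measurement of the total flux.

**Proposition 5.2** *Suppose there are self-adjoint operators $\Phi_i$, affiliated with algebras of bounded regions moving off to infinity, with the following property. In each representation with an exterior field of charge $q$, their distribution in $\Omega$ tends to the point mass at $q$. Then the radii can be chosen so that the same holds in every $\hat\pi$, along one fixed subsequence.*

*Proof:* Suppose $t_n$ has been chosen. Consider the finitely many fields $q\mu_{n,o}+\sum_v(\partial\zeta)_v\mu_{n,v}$ with $q\in\Gamma_n$ and $\zeta\in F_n^{\mathsf E_n}$. Representations with the same exterior field agree on all regions far from their cores.

We can therefore choose $i(n)$, with region beyond the registers of level $n$, such that the event $|\Phi_{i(n)}-q|>1/n$ has probability at most $1/(n|F_n^{\mathsf E_n}|)$ in each representation with one of these fields. Then choose $t_{n+1}$ well beyond that region.

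Let $X$ be the projection of this event. For large $n$,
$$\hat\pi(X)=\sum_\zeta\pi\big(\beta_{j,J(z_n(\zeta))}(X)\big)\,u_n^*P_\zeta u_n ,$$
where the two factors in each term are commuting projections. In the vector $\Omega$, the terms with $\zeta\in F_n^{\mathsf E_n}$ contribute at most $1/n$. The others contribute at most the probability that $\eta_n\ne0$, which tends to zero. ∎

## 6 Duality

Assume **D** for $\pi_0$ and let $C\Subset\hat C$. We must show that any two operators
$$X\in\pi_I(\mathfrak A(C^c))',\qquad Y\in\pi_I(\mathfrak A(\hat C))'$$
commute.

Let $Q_n\in\pi_I(\mathfrak A)''$ be the projection onto vanishing defect at all levels $m>n$. For large $m$, the gates $a^0$ and $b$ pull the defect at level $m$ back to
$$\xi_m-\Big(\sum_v\xi_{m-1,v}\Big)\delta_o .\tag{6.1}$$
This expression commutes with the other gates. Since the configurations in $\mathcal H_0$ have finite support, $Q_n\to1$ strongly. It therefore suffices to prove $Q_n[X,Y]Q_n=0$ for large $n$.

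### 6.1 An Adapted Closing

Let $C$ have half-angle $\theta_0$. Let $C_s$ arise from $C$ by increasing the half-angle by $s\varrho$ and moving the apex backwards along the axis by $s\varrho$. Choose $\varrho$ so small that $C_{10}\subset\hat C$. A direction at angle $\theta$ from the axis gets the coordinate $s=(\theta-\theta_0)/\varrho$.

Take $n$ so large that, for $r\ge R_n/2$, all angular errors are negligible compared with $\varrho$. This refers to the sizes of the edges, forms and registers, to the neighbourhoods $G^+$, and to the positions of the apices.

Choose a root $o'\in\mathsf V_n$ near $s=5$. Since caps and bands on the sphere are connected, there is a closing $\tau'$ for the levels $m\ge n$ with the following properties.

**p1** The chain $p'_{m,v}$ lies in $\{s>3\}$ if $s(v)\ge4$, and in $\{s<7\}$ if $s(v)\le6$.

**p2** The chains with $s(v)<1$ coincide on $\{s>2\}$. Those with $s(v)>9$ coincide on $\{s<8\}$.

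For p2, use a common simple path into the cap, followed by a simple path inside it.

Call a register of level at least $n$ *outer* if its vertex or edge lies in $\{s\ge1\}$. Outer registers lie in $C^c$. By p2, if $\sum_v\xi_v=0$, then
$$\tau'_m\xi\ \text{ restricted to }\{s>2\}\text{ depends only on the }\xi_v\text{ with }s(v)\ge1.\tag{6.2}$$
The mirror statements hold for the *inner* registers, those in $\{s\le9\}$, which lie in $\hat C$.

### 6.2 The Subspace Without Defects

Call the registers $\xi_n$ and those of level greater than $n$ the *tail*. Write $\mathcal H_0$ as the tensor product of a space $\mathcal H'$ with the space of the tail. For values $\xi$ of $\xi_n$ and $\zeta_m$ of $\eta_m$, put
$$\kappa^*=z'_n(\tau'_n\xi)+\sum_{m=n+1}^Nz'_m(\zeta_m),$$
$$Z'_N=\Big(\prod_{m=n}^Nb'_m\Big)\Big(\prod_{m=n+1}^Na^0_m\Big)\Big(\sum_{\xi,\zeta}S(J(\kappa^*))P_{\xi,\zeta}\Big)\prod_{m=n+1}^Nu_m .$$
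As in Proposition 4.2 (a), $\mathrm{Ad}\,Z_N'^*$ converges to an automorphism $\Theta'$.

A vector with zero tail gives, in $\pi'=\pi_0\circ\Theta'$, the state of Lemma 4.3 ii. Both $\pi'$ and $\pi_I$ are irreducible, so they are equivalent. We may therefore work in $\pi'$.

In $\pi'$, formula (6.1) holds for all $m>n$, with $o'$ in place of $o$. As configurations have finite support, the range $\mathcal K$ of $Q_n$ is given by $\sum_v\xi_v=0$ and $\xi_m=0$ for $m>n$. Absorb the $u_m$ into the identification of the tensor factors. Then $\mathcal K$ is the tensor product of $\mathcal H'$ with one copy of $\ell^2(\Gamma)$ for each of the variables
$$\xi_v\quad(v\ne o'),\qquad\zeta_{m,e}\quad(m>n).$$
Apart from the contents of registers above level $N$, the operator $Z'_N$ acts on $\mathcal K$ as
$$\phi\otimes|\xi,\zeta\rangle\ \longmapsto\ S(J(\kappa^*))\phi\otimes|\kappa\rangle ,\tag{6.3}$$
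where $\kappa$ is $\kappa^*$ without its component $\eta_n=\tau'_n\xi$.

Call a variable *exterior* if its vertex, or the initial point of its edge, has $s\ge5$. Call it *interior* otherwise. This gives $\mathcal K=\mathcal H'\otimes\mathcal K_{\rm ex}\otimes\mathcal K_{\rm in}$.

The *slices* of a local operator are its matrix elements with respect to the tail. They are operators on $\mathcal H'$. Regarded as operators on $\mathcal H_0$, they are localised in the original region together with the register balls meeting it. Let $\mathcal R_1$ and $\mathcal R_2$ be the von Neumann algebras on $\mathcal H'$ generated by the slices of $\mathfrak A(C_4^c)$ and of $\mathfrak A(C_6)$, respectively.

**Lemma 6.1** *On $\mathcal K$, one has*
$$Q_nXQ_n\in\mathcal R_1'\otimes1\otimes\mathcal B(\mathcal K_{\rm in}),\qquad Q_nYQ_n\in\mathcal R_2'\otimes\mathcal B(\mathcal K_{\rm ex})\otimes1 .$$

*Proof:* We treat $X$. The case of $Y$ is the mirror image under $s\mapsto10-s$.

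For each generator $L$ of $\mathcal R_1\otimes\mathcal B(\mathcal K_{\rm ex})\otimes1$, we construct a local $\hat L\in\mathfrak A(C^c)$ which preserves the defects and is intertwined with $L$ by (6.3) for large $N$. Then $\pi'(\hat L)$ commutes with $Q_n$ and with $X$, and it equals $L$ on $\mathcal K$. This implies the claim.

On the configurations in (6.3), all $\xi_m$ have sum zero, and $\zeta_m=\eta_m+\tau'_m\xi_{m-1}$. By (6.2), the outer registers therefore determine the exterior variables. They also determine the field $J(\kappa^*)$ in $\{s>5/2\}$.

Below, $\omega$ runs through those values of finitely many outer registers which occur in (6.3), and $P_\omega$ is the corresponding projection. There are three kinds of generators.

1. Let $L$ be a spectral projection of an exterior variable. Take for $\hat L$ the corresponding sum of the $P_\omega$.

2. Let $L$ shift an exterior variable, a shift of $\xi_v$ being compensated at $o'$. This adds a fixed loop $z$ to $\kappa^*$, and $z$ lies in $\{s>3\}$ by p1. Let $\bar z$ be $z$ without its component $\eta_n$, and put
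$$\hat L=\sum_\omega W\big(J(\kappa^*),J(z)\big)\,\Sigma^{\bar z}P_\omega .$$
This is well defined by w2, and it lies in $\mathfrak A(C^c)$ by Lemma 2.1 i. The intertwining relation is w1.

3. Let $L$ be a slice of a local operator in $\mathfrak A(C_4^c)$. Put
$$\hat L=\sum_\omega S(J(\kappa^*))\,L\,S(J(\kappa^*))^*P_\omega .$$
The field $J(\kappa^*)$ vanishes for $r<R_n$. By Lemma 2.1 iii, applied to $\beta_{J(\kappa^*),-J(\kappa^*)}$, each term depends only on $\omega$ and lies in $\mathfrak A(C^c)$. The intertwining relation follows directly from (6.3). ∎

*Proof of Theorem 2.4 ii:* If $X_0\in\mathcal R_1'$ and $Y_0\in\mathcal R_2'$, then $X_0\otimes1\in\mathfrak A(C_4^c)'$ and $Y_0\otimes1\in\mathfrak A(C_6)'$. These operators commute, by **D** for $\pi_0$. By Lemma 6.1, $Q_nXQ_n$ therefore commutes with $Q_nYQ_n$.

Write $Q_n=Q_{\rm ex}Q_{\rm in}$, where the commuting factors impose vanishing defect at the vertices with $s\ge5$ and with $s<5$, respectively. Then $Q_{\rm ex}\in\pi_I(\mathfrak A(C^c))''$ commutes with $X$, and $Q_{\rm in}\in\pi_I(\mathfrak A(\hat C))''$ commutes with $Y$. Hence
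$$Q_nXYQ_n=Q_nX\,Q_{\rm ex}Q_{\rm in}\,YQ_n=(Q_nXQ_n)(Q_nYQ_n),$$
and likewise with $X$ and $Y$ exchanged. So $Q_n[X,Y]Q_n=0$. ∎

## 7 Conclusions and Outlook

Under assumptions w1–w3, the long-range field of a charge can be hidden by radiation of arbitrarily small energy. The resulting background is irreducible and inherits duality. In front of it, charges of Coulomb type satisfy the Buchholz–Fredenhagen criterion for upright cones, keep their mass, and remain measurable by Gauss' law.

The theorem is axiomatic. Four-dimensional QED has not been constructed, so for that theory w1–w3 and the existence of representations with an exterior field are hypotheses. The only charged example verified here is the free scalar field.

Three extensions are not covered: spacelike cones which contain no upright one, uncountable groups of charges, and non-abelian flux. For the last, non-abelian string-net states suggest a natural replacement for the loops used here.
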